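\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zpl}{\Z_{(p)}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Ell}{\mathit{Ell}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Tb}{\overline{T}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Gl}{Glue}
\let\le\leqslant
\let\ge\geqslant

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
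\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[The integral form of Franke's conjecture]{Central operations and the integral form of Franke's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the homotopy category of spectra localised at a Landweber exact theory is an algebraic triangulated category, provided that the height $h(p)$ of the theory satisfies $h(p)^2+h(p)<2p-2$ at every prime. The heights need not be bounded. Above height one this was known only one prime at a time. For elliptic cohomology with $6$ inverted we obtain the derived category of differential comodules. The proof replaces sparseness by the action of suspension on a central ring of Adams operations.
\end{abstract}


\maketitle

\section{Introduction}

Bousfield~\cite{Bousfield85} classified the $K_{(p)}$-local spectra, for $p$ odd, in terms of an abelian category. Clarke, Crossley and Whitehouse~\cite{CCW} identified that category with the discrete modules over the commutative ring $A$ of stable $K$-theory operations. Franke~\cite{Franke} proposed that the whole homotopy category, morphisms included, is algebraic, and that this remains true at height $n$ when $n^2+n<2p-2$. His conjecture was proved by Patchkoria and Pstr\k{a}gowski~\cite{PP}. Here we prove its integral form, in which all the primes are considered together.

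The known proofs depend on splitting the category of comodules into $2p-2$ pieces, permuted cyclically by suspension. Over a ring such as $\Z[1/N]$ there can be at most four pieces. This is enough for $K$-theory with $2$ inverted, but it is too few at any greater height. We use instead the structure which is brought out in~\cite{CCW}: a commutative ring of operations which acts on every object, and on which suspension acts by rescaling the Adams operations.

In Section~\ref{central} we formulate a condition on the centre of an abelian category, and state a comparison theorem in which this condition takes the place of a splitting. We prove that theorem in Sections~\ref{ring} and~\ref{modules}. The central operations annihilate the Hochschild cohomology groups in which the $k$-invariants of a certain ring spectrum are obstructed from vanishing. A truncation of this ring spectrum is therefore determined by algebra, and the truncation in turn determines the homotopy category.

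Our first main result, Theorem~\ref{bounded}, is in Section~\ref{landweber}. Let $E$ be a Landweber exact theory with Noetherian coefficients and all heights at most $n$, in which the primes with $2p-2\le n^2+n$ are invertible. Then there is a triangulated equivalence
$$
h\Sp_E\simeq h\D(E_*E),
$$
compatible with homology, between the $E$-local stable homotopy category and the derived category of differential $E_*E$-comodules.

In Section~\ref{unbounded} we allow the height $h(p)$ to vary freely with the prime. The comodules may then have infinite homological dimension, and a further argument is needed. Our second main result, Theorem~\ref{gluing}, shows that $h\Sp_E$ is algebraic as soon as $h(p)^2+h(p)<2p-2$ for each $p$. More generally, one can replace topology by algebra simultaneously at all the primes where this inequality holds. Section~\ref{examples} applies the results to elliptic cohomology and to $K$-theory, and an appendix compares our hypothesis with the existence of a splitting.

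An integral classification of the \emph{objects} at height one was given by Bousfield~\cite{Bousfield90}. For the $p$-local theory before~\cite{PP}, see \cite{Patchkoria,Pstragowski}, and for smash products see~\cite{BSS,Barkan}. The strategy of truncating, and then recognising the truncation as a free algebra, comes from \cite{Pstragowski,PP}. Our Section~\ref{modules} is a short module-theoretic version of their Goerss--Hopkins argument. Weights have been used to prove formality in~\cite{BSS} and in~\cite{CH}, among other places. There one has an automorphism of the object being studied, whereas our operations need only exist on the algebraic side.

At any single prime our range is the same as that of~\cite{PP}; we do not improve it. We also make no claim about smash products. What is new is the integral statement and the criterion which proves it.

\medskip

We work with stable $\infty$-categories, and ring spectra are $\mathbb{E}_1$-rings. We write $\map$ for mapping spectra, $\Map$ for mapping spaces and $[X,Y]$ for homotopy classes. The homotopy $k$-category $h_k\C$ is obtained by replacing the mapping spaces of $\C$ by their $(k-1)$-types, and $h\C=h_1\C$. A spectrum is \emph{$c$-connective} if $\pi_i=0$ for $i<c$. A map of spaces is \emph{$c$-connective} if it is bijective on $\pi_i$ for $i<c$ and surjective on $\pi_c$. A triangulated category is \emph{algebraic} if it is equivalent to the homotopy category of a pretriangulated dg category. We pass to a larger universe when convenient.

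\section{Homology Theories and Central Operations}
\label{central}

Let $\A$ be an abelian category with enough injectives, equipped with an automorphism $M\mapsto M[1]$. We say that $\A$ has \emph{dimension at most $d$} if every object has an injective resolution of length at most~$d$. The following terminology is that of~\cite{PP}.

\begin{defn}
A \emph{homology theory} on a stable $\infty$-category $\C$ is a homological functor $H:h\C\to\A$ with a natural isomorphism $H(\Sigma X)\cong (HX)[1]$. It is \emph{conservative} if $HX=0$ implies $X=0$. It is \emph{adapted} if for each injective $J$ there is an object $I_J$, with an isomorphism $HI_J\cong J$, such that
$$
H:[X,I_J]\to\Hom(HX,J)
$$
is bijective for all $X$.
\end{defn}

\begin{ex}\label{model}
Suppose that $\A$ has dimension at most $d$. Consider the pairs $(J,\partial)$, where $J$ is injective and $\partial:J\to J[1]$ satisfies $\partial[1]\circ\partial=0$. With the usual morphism complexes $\Hom(J,J'[*])$, they form a dg category which has shifts and cones. We write $\D(\A)$ for the associated stable $\infty$-category. This is Franke's model, the derived category of differential objects in $\A$; see \cite[\S7.1]{PP}.

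Taking homology defines a homology theory on $\D(\A)$. It is adapted, with $I_J=(J,0)$, since $\Hom(-,J)$ is exact. If $(J,\partial)$ is acyclic, its cycles $M$ fit into an exact sequence $0\to M\to J\to M[1]\to0$. Then $\Ext^1(-,M[d])\cong\Ext^{d+1}(-,M)=0$, so $M$ is injective, the sequence splits and $(J,\partial)$ is contractible. Thus the theory is conservative.

Every $M\in\A$ is the homology of an object of $\D(\A)$, namely $\bigoplus_s J^s[-s]$ for a finite injective resolution $J^\bullet$ of $M$. This defines a functor $\A\to h\D(\A)$.
\end{ex}

The \emph{centre} $Z(\A)$ is the commutative ring of natural endomorphisms $z=(z_M)$ of the identity functor. It has an automorphism $\sigma$, defined by $\sigma(z)_M[1]=z_{M[1]}$.

\begin{defn}
We say that $\A$ is \emph{$m$-free} if, for each $j$ with $1\le j\le m$, the elements $\sigma^j(z)-z$, for $z\in Z(\A)$, generate the unit ideal.
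\end{defn}

In other words, $\sigma,\dots,\sigma^m$ act on $\operatorname{Spec}Z(\A)$ with empty fixed schemes.

\begin{ex}
By~\cite{CCW}, the evenly graded comodules for $K_{(p)}$ are the discrete $A$-modules. Since $A$ is commutative, the Adams operation $\Psi^q$, for $q$ primitive modulo $p^2$, is a central unit. The double shift multiplies it by $q^{\pm1}$, and $q^{i}-1$ is a $p$-local unit for $0<i<p-1$. Together with the decomposition into even and odd parts, this shows that the graded comodules are $(2p-3)$-free. Lemma~\ref{free} below is the integral version of this observation.
\end{ex}

\begin{thm}\label{comparison}
Suppose that $\A$ has dimension at most $d$ and is $m$-free, where $m\ge\max(d,1)$. Let $\C$ and $\D$ have conservative adapted homology theories with values in $\A$. Then there is an equivalence
$$
h_k\C\simeq h_k\D,\qquad k=m+1-d,
$$
which commutes with the functors to $\A$ up to natural isomorphism. If $m>d$, the induced equivalence $h\C\simeq h\D$ is triangulated.
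\end{thm}

The last sentence is a consequence of the following result, which we shall use again.

\begin{lemma}[{\cite[Theorem~B.6]{Pstragowski}}]\label{triangulated}
An equivalence between the homotopy $2$-categories of two stable $\infty$-categories induces a triangulated equivalence of their homotopy categories.\qed
\end{lemma}

\section{The Ring of Operations between Injectives}
\label{ring}

In this section and the next, $\A$, $d$, $m$ and $H:h\C\to\A$ are as in Theorem~\ref{comparison}. We attach a ring spectrum to $\C$, and show that its $m$-type depends only on $\A$.

In a larger universe $\C$ is small. In its Ind-completion there, form
$$
P=\bigoplus_J I_J,\qquad R=\tau_{\ge0}\End(P),
$$
where $J$ runs over all the injective objects of $\A$. For $M\in\A$ put $\Phi(M)=\bigoplus_J\Hom(M,J)$. The objects $X$ of $\C$ are compact in the Ind-completion, so
\begin{equation}\label{homotopy}
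\pi_j\map(X,P)\cong\Phi\bigl((HX)[j]\bigr).
\end{equation}

It follows that $\Lambda=\pi_0R$ is the ring of column-finite matrices with entries in the groups $\Hom(J,J')$, which depends only on $\A$. If $e_J$ is the diagonal idempotent belonging to $J$, then $\Phi(J)=\Lambda e_J$ and $e_J\Phi(M)=\Hom(M,J)$. Thus $\Phi$ is an exact contravariant functor to left $\Lambda$-modules which takes injective resolutions to projective resolutions, and
\begin{equation}\label{ext}
\Ext^s_\Lambda(\Phi N,\Phi M)\cong\Ext^s_\A(M,N).
\end{equation}
In particular $\Phi$ is fully faithful.

The equivalences $\Sigma I_J\simeq I_{J[1]}$ which induce the identity on homology assemble to an equivalence $u:\Sigma P\to P$. Hence, for $j\ge0$,
$$
B_j:=\pi_jR=\Lambda u^j=u^j\Lambda .
$$
Conjugation by $u$ is the automorphism of $\Lambda$ induced by the shift. So the bimodule $B_1$ also depends only on $\A$. It is free of rank one on each side, and $B_j=B_1^{\otimes j}$. An element $z\in Z(\A)$ defines a central diagonal matrix in $\Lambda$, and
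\begin{equation}\label{commute}
zb=b\,\sigma^j(z)\qquad(b\in B_j).
\end{equation}

We regard $\Lambda$ as a ring spectrum, and write $[-,-]_{\mathrm{bi}}$ for homotopy classes of maps of $\Lambda$-bimodule spectra. These spectra form a monoidal $\infty$-category under $\otimes_\Lambda$, with unit $\Lambda$. The groups in the next lemma are topological Hochschild cohomology groups.

\begin{lemma}\label{vanishing}
If $1\le j\le m$, then $[\Lambda,\Sigma^sB_j]_{\mathrm{bi}}=0$ for all $s$.
\end{lemma}

\begin{proof}
Each $z\in Z(\A)$ is a bimodule endomorphism of the unit $\Lambda$. For any $f:\Lambda\to\Sigma^sB_j$, the interchange law gives
$$
(z\otimes 1)\circ f=f\circ z=(1\otimes z)\circ f .
$$
Here $z\otimes1$ and $1\otimes z$ are left and right multiplication by $z$ on $B_j$, since a map of discrete bimodules is determined by its effect on $\pi_0$. Regard $[\Lambda,\Sigma^sB_j]_{\mathrm{bi}}$ as a $Z(\A)$-module through right multiplication on $B_j$. By~\eqref{commute} it is annihilated by every $\sigma^j(z)-z$, and these generate the unit ideal.
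\end{proof}

Let $F=\bigoplus_{j\ge0}(\Sigma B_1)^{\otimes j}$ be the free algebra on $\Sigma B_1$ in $\Lambda$-bimodule spectra. It depends only on $\A$, and $\pi_jF=B_j$.

\begin{prop}\label{formal}
There is an equivalence of ring spectra $\tau_{\le m}F\simeq\tau_{\le m}R$ which is the identity on $\Lambda$.
\end{prop}

\begin{proof}
We first construct a ring map $\Lambda\to\tau_{\le m}R$ which is the identity on $\pi_0$. Suppose that it has been defined into $\tau_{\le j-1}R$, where $1\le j\le m$. The map $\tau_{\le j}R\to\tau_{\le j-1}R$ is a square-zero extension by $\Sigma^jB_j$ \cite[Corollary~7.4.1.28]{HA}. The obstruction to a lift therefore lies in $[L,\Sigma^{j+1}B_j]_{\mathrm{bi}}$. Here $L$ is the cotangent complex of $\Lambda$, which is the fibre of the multiplication $\Lambda\otimes_{\mathbb S}\Lambda\to\Lambda$ \cite[Theorem~7.3.5.1]{HA}. There is an exact sequence
$$
\pi_0\Sigma^{j+1}B_j\to[L,\Sigma^{j+1}B_j]_{\mathrm{bi}}\to[\Lambda,\Sigma^{j+2}B_j]_{\mathrm{bi}} .
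$$
The first group is zero, and so is the last, by Lemma~\ref{vanishing}. Thus the lift exists.

Now $\tau_{\le m}R$ is an algebra in $\Lambda$-bimodules. We seek a bimodule section of $\tau_{\ge1}\tau_{\le m}R\to\Sigma B_1$. Since $B_1$ is invertible, the successive obstructions lie in the groups
$$
[\Sigma B_1,\Sigma^{j+1}B_j]_{\mathrm{bi}}\cong[\Lambda,\Sigma^{j}B_{j-1}]_{\mathrm{bi}}\qquad(2\le j\le m).
$$
These vanish by Lemma~\ref{vanishing}. The resulting map $\Sigma B_1\to\tau_{\le m}R$ extends to an algebra map $F\to\tau_{\le m}R$. On $\pi_j$, for $j\le m$, this is the isomorphism $B_1^{\otimes j}\to B_j$.
\end{proof}

\section{Modules over the Truncated Ring}
\label{modules}

We now recover $h_k\C$ from $R_m=\tau_{\le m}R$. For $X\in\C$ define left modules over $R$ and $R_m$ by
$$
\nu X=\tau_{\ge0}\map(X,P),\qquad \nu_mX=R_m\otimes_R\nu X .
$$
These are contravariant in $X$. Since $I_J$ is a retract of $P$, the module $\nu I_J=Re_J$ is a retract of $R$.

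Call a cofibre sequence $Y\to Y'\to Y''$ \emph{short exact} if it induces a short exact sequence in homology. By~\eqref{homotopy}, the sequence $\nu Y''\to\nu Y'\to\nu Y$ is then short exact on each homotopy group, and is a cofibre sequence.

If $HY=J$ is injective, then $Y\simeq I_J$, because $H$ is conservative. Otherwise, realising a monomorphism $HY\to J$ gives a short exact cofibre sequence
\begin{equation}\label{step}
Y\to I_J\to Y'
\end{equation}
in which $HY'$ has smaller injective dimension than $HY$.

\begin{lemma}\label{nu}
Let $X,Y\in\C$.
\begin{enumerate}
\item[(a)] If $N$ is a $c$-connective $R$-module, then $\map_R(\nu Y,N)$ is $(c-d)$-connective.
\item[(b)] For $j\ge0$, the map $\tau_{\le j}R\otimes_R\nu Y\to\tau_{\le j}\nu Y$ is an equivalence. In particular $\Lambda\otimes_R\nu Y\simeq\Phi(HY)$.
\item[(c)] Composition gives an equivalence
$$
\map(X,Y)\to\map_R\bigl(\nu Y,\map(X,P)\bigr),
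$$
and $\nu$ is fully faithful.
\end{enumerate}
\end{lemma}

\begin{proof}
If $Y=P$, so that $\nu Y=R$, then (a) holds with no loss of connectivity, and the maps in (b) and (c) are equivalences. The same is therefore true for each retract $I_J$.

We use induction on the injective dimension of $HY$, by means of~\eqref{step}. In (a), each step lowers the connectivity by at most one. In (b) and (c), both sides take~\eqref{step} to a cofibre sequence. Finally, since $\nu Y$ is connective, the space of maps from $\nu Y$ to $\map(X,P)$ is $\Map_R(\nu Y,\nu X)$.
\end{proof}

\begin{defn}
Let $\K$ be the full subcategory of $\Mod(R_m)^{\op}$ consisting of the connective modules $N$ for which $\Lambda\otimes_{R_m}N$ is discrete and isomorphic to $\Phi(M)$ for some $M\in\A$.
\end{defn}

Since $\Phi$ is fully faithful and $\pi_0N\cong\Phi(M)$, the assignment $N\mapsto M$ is a functor $\K\to\A$. By Lemma~\ref{nu}(b), $\nu_m$ is a functor $\C\to\K$ whose composite with this one is $H$.

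\begin{prop}\label{approx}
The functor $\nu_m:\C\to\K$ is essentially surjective, and is $k$-connective on mapping spaces, where $k=m+1-d$.
\end{prop}

\begin{proof}
By Lemma~\ref{nu}(b) and (c), the map on mapping spaces is obtained by applying $\Omega^\infty$ to
$$
\map_R(\nu Y,\nu X)\to\map_R(\nu Y,\tau_{\le m}\nu X).
$$
Its fibre is $k$-connective, by Lemma~\ref{nu}(a). This proves the second statement. As $k\ge1$, it follows that $\nu_m$ is bijective on homotopy classes.

Let $N\in\K$, with $\Lambda\otimes_{R_m}N\simeq\Phi(M)$. We use induction on the injective dimension of $M$. If $M=J$ is injective, choose a map $R_me_J\to N$ which is bijective on $\pi_0$. Its cofibre is connective and is killed by $\Lambda\otimes_{R_m}-$, so it is zero. Thus $N\simeq\nu_mI_J$.

Otherwise choose an exact sequence $0\to M\to J\to M'\to0$ with $J$ injective, and realise the surjection $\Phi(J)\to\Phi(M)$ by a map $R_me_J\to N$. Its fibre $N'$ is connective, and $\Lambda\otimes_{R_m}N'\simeq\Phi(M')$. By induction $N'\simeq\nu_mY'$ for some $Y'$. The map $N'\to R_me_J$ is then $\nu_mf$ for some $f:I_J\to Y'$.

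Since $\Phi(Hf)$ is injective, $Hf$ is an epimorphism. So if $Y$ is the fibre of $f$, the cofibre sequence $Y\to I_J\to Y'$ is short exact. Hence $\nu_mY$ is the cofibre of $\nu_mf$, which is $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{comparison}]
By Proposition~\ref{formal}, the ring spectra $R_m$ attached to $\C$ and to $\D$ are equivalent, by an equivalence which is the identity on $\Lambda$. This identifies the two categories $\K$, together with their functors to $\A$. Proposition~\ref{approx} now gives $h_k\C\simeq h_k\K\simeq h_k\D$. If $m>d$, then $k\ge2$ and Lemma~\ref{triangulated} applies.
\end{proof}

\section{Landweber Exact Theories}
\label{landweber}

Let $E$ be a non-zero Landweber exact ring spectrum, with $E_*$ concentrated in even degrees. Its \emph{height} $h(p)$ at $p$ is the largest $n$ such that $E_*/(p,v_1,\dots,v_{n-1})\ne0$. Thus $h(p)=0$ exactly when $p$ is invertible in $E_0$. Let $\Sp_E$ denote the $E$-local spectra, let $\A$ be the category of graded $E_*E$-comodules, and write $\D(E_*E)=\D(\A)$. The aim of this section is the following theorem.

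\begin{thm}\label{bounded}
Suppose that $E_*$ is Noetherian and that all the heights of $E$ are at most $n$. Suppose that some prime is not invertible in $E_0$, and that the least such prime $p_0$ satisfies $n^2+n<2p_0-2$. Then there is an equivalence
$$
h_k\Sp_E\simeq h_k\D(E_*E),\qquad k=2p_0-2-n^2-n,
$$
under which $E$-homology corresponds to the homology of a differential comodule. The induced equivalence of homotopy categories is triangulated.
\end{thm}

We need two known facts. First, $E$ satisfies Adams's condition \cite[Theorem~1.4.9]{Hovey04}. Consequently every comodule is a union of subcomodules which are finitely generated over $E_*$ \cite[\S1.4]{Hovey04}, and $E_*:h\Sp_E\to\A$ is adapted \cite[\S1]{Devinatz}. It is conservative by the definition of $\Sp_E$. Second, for a $p$-local Landweber exact theory of height $n<p-1$, the category of comodules has dimension at most $n^2+n$ \cite[Theorem~2.4]{Pstragowski}.

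\begin{lemma}\label{dimension}
Under the hypotheses of Theorem~\ref{bounded}, $\A$ has dimension at most $n^2+n$.
\end{lemma}

\begin{proof}
The category $\A$ is locally Noetherian. By Baer's criterion it is enough to show that $\Ext^s(M,N)=0$ when $s>n^2+n$ and $M$ is finitely generated.

Filtered colimits of injectives are injective, and $\Hom(M,-)$ commutes with filtered colimits. Localising an injective resolution of $N$, we see that $\Ext^s(M,N)\otimes\Zpl$ is the group $\Ext^s(M_{(p)},N_{(p)})$ of comodules for $E_{(p)}$. If $p$ is not invertible in $E_0$, then $2p-2>n^2+n\ge2n$. So $h(p)\le n<p-1$, and this group is zero. All the other primes act invertibly on $\Ext^s(M,N)$, which must therefore vanish.
\end{proof}

\begin{lemma}\label{free}
If every prime less than $p_0$ is invertible in $E_0$, then $\A$ is $(2p_0-3)$-free.
\end{lemma}

\begin{proof}
Projection onto the even part is an idempotent $e\in Z(\A)$. For odd $j$ we have $\sigma^j(e)-e=1-2e$, which is a unit.

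To deal with even $j$, we recall how to view an evenly graded comodule $M$. For each ring homomorphism $x:E_*\to C$, gradings being ignored, we have a formal group law $F_x$ over $C$ and a module $M_x=C\otimes_{E_*}M$. The coaction gives an isomorphism $M_x\to M_y$ for each strict isomorphism $F_x\to F_y$. The grading does the same for the linear changes of coordinate. Every isomorphism of formal group laws is uniquely a composite of these two kinds. So $M$ amounts to a family of modules $M_x$, compatible with base change, on which all isomorphisms act functorially. An automorphism with leading coefficient $b$ acts on $(E_*[2])_x$ as $b^\epsilon$, where $\epsilon=\pm1$ is fixed by our conventions.

Let $\lambda$ be an integer which is invertible in $E_0$. The $\lambda$-series of $F_x$ is an automorphism with leading coefficient $\lambda$. It is natural in $C$, and it commutes with every isomorphism of formal group laws. It therefore acts as a natural automorphism $z_\lambda$ of the evenly graded comodules. We extend $z_\lambda$ to oddly graded comodules by setting $(z_\lambda)_{M[1]}=(z_\lambda)_M[1]$ for $M$ even. Since $M[2]=M\otimes E_*[2]$, we have $\sigma^2(z_\lambda)=\lambda^\epsilon z_\lambda$.

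Now let $j=2i\le2p_0-3$, so that $i+1<p_0$. The integers $\lambda=1,\dots,i+1$ are all invertible, and $\sigma^j(z_\lambda)-z_\lambda$ is a unit multiple of $\lambda^i-1$. No prime $p>i+1$ divides all the numbers $\lambda^i-1$, because $X^i-1$ has at most $i$ roots modulo $p$. Their greatest common divisor is therefore a product of primes less than $p_0$, and is a unit in $Z(\A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bounded}]
Apply Theorem~\ref{comparison} to $\Sp_E$ and $\D(E_*E)$, with $d=n^2+n$ and $m=2p_0-3$. Since $d$ is even and less than $2p_0-2$, we have $m>d$.
\end{proof}

\section{Theories of Unbounded Height}
\label{unbounded}

Let $h$ be any function from the primes to the non-negative integers. In this section $E$ is a spectrum such that $E_{(p)}$ is Bousfield equivalent to the Johnson--Wilson spectrum $E(h(p))$ for every $p$, where $E(0)=H\Q$. A Landweber exact theory with finite heights $h(p)$ is such a spectrum \cite[Corollary~1.12]{Hovey95}, and so is $\bigvee_pE(h(p))$. We call $p$ \emph{good} if $h(p)>0$ and $h(p)^2+h(p)<2p-2$.

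\begin{defn}
Suppose that for each prime $p$ we are given a stable $\infty$-category $\X_p$ and an exact functor $\Gamma:\X_p\to\Sp$. For $Z=(Z_p)\in\prod_p\X_p$ put
$$
G(Z)=\Bigl(\prod_p\Gamma Z_p\Bigr)\otimes\Q .
$$
We write $\Gl(\X)$ for the stable $\infty$-category of triples $(V,Z,f)$, where $V$ is a rational spectrum and $f:V\to G(Z)$.
\end{defn}

Let $\C_p=\Sp_{E(h(p))}$, and for good $p$ let $\D_p=\D\bigl(E(h(p))_*E(h(p))\bigr)$. In $\C_p$ let $\one$ be the local sphere, and in $\D_p$ let $\one$ be the object attached to the comodule $E(h(p))_*$ in Example~\ref{model}. In either case put $\Gamma=\map(\one,-)$.

Call an object $Z$ \emph{complete} if $[Y,Z]=0$ whenever $p$ acts invertibly on $Y$. This condition depends only on the homotopy category. We write $\widehat\C_p$ and $\widehat\D_p$ for the full subcategories of complete objects. Both $\C_p$ and $\D_p$ have countable sums, the latter because sums of injective comodules are injective. So the telescope $\one[1/p]$ exists, and $\Gamma Z$ is a $p$-complete spectrum when $Z$ is complete.

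The arithmetic square \cite[Proposition~2.9]{Bousfield79} identifies a spectrum $X$ with the triple formed by $X\otimes\Q$, the completions $X^\wedge_p$, and the map $X\otimes\Q\to(\prod_p X^\wedge_p)\otimes\Q$. Rational spectra are $E$-local, and $X^\wedge_p$ is a function spectrum into $X$. Hence $X$ is $E$-local if and only if each $X^\wedge_p$ is $E$-local, that is, lies in $\widehat\C_p$. Thus
\begin{equation}\label{square}
\Sp_E\simeq\Gl(\widehat\C).
\end{equation}

\begin{thm}\label{gluing}
Let $\X_p=\widehat\D_p$ if $p$ is good, and $\X_p=\widehat\C_p$ otherwise. Then $h_2\Sp_E\simeq h_2\Gl(\X)$, so that there is a triangulated equivalence $h\Sp_E\simeq h\Gl(\X)$. In particular, if
$$
h(p)^2+h(p)<2p-2\quad\text{for every prime $p$},
$$
then $h\Sp_E$ is an algebraic triangulated category.
\end{thm}

The local equivalences cannot simply be glued. A mapping space in $\Gl(\X)$ is a homotopy pullback, so to control its $1$-type we need to control a $2$-type of $G(Z)$. At a good prime we may have only an equivalence of homotopy $2$-categories. The next two lemmas recover the missing degree.

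Fix a good prime $p$. Write $n=h(p)$, $d=n^2+n$ and $m=2p-3$, and let $\A$ be the category of $E(n)_*E(n)$-comodules. By Lemmas~\ref{dimension} and~\ref{free}, Sections~\ref{ring} and~\ref{modules} apply to both $\C_p$ and $\D_p$, with $k=m+1-d\ge2$. We identify the two ring spectra $R_m$ by Proposition~\ref{formal}, and so obtain a single category $\K$.

By a \emph{tower} we mean a diagram $\cdots\to W_{a+1}\to W_a\to\cdots$ indexed by all the integers. For either of $\C_p$ and $\D_p$, consider the towers of modules
$$
T_a=\tau_{\ge a}\map(\one,P)\simeq\Sigma^a\nu(\Sigma^a\one),\qquad
\Tb_a=R_m\otimes_RT_a\simeq\tau_{\le a+m}T_a .
$$

\begin{lemma}\label{spheres}
The towers of $R_m$-modules $\Tb$ obtained from $\C_p$ and from $\D_p$ are equivalent.
\end{lemma}

\begin{proof}
Suppose that $X$ and $Y$, in either category, both have homology $E(n)_*[a]$. Iterating~\eqref{step} gives a finite Adams spectral sequence
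$$
E_2^{s,t}=\Ext^s(E(n)_*[t],E(n)_*)\Longrightarrow[\Sigma^{t-s}X,Y].
$$
The $E_2$-term vanishes for $s>d$. It also vanishes for $1\le t\le m$, since $E(n)_*E(n)$ is concentrated in degrees divisible by $2p-2$. Hence $E_2^{s,s}=0$ for $s\ge1$, and $E_2^{s,s-1}=0$ for $s\ge2$. It follows that
$$
[X,Y]\cong\Hom(E(n)_*,E(n)_*)=\Zpl,
$$
and in particular that $X\simeq Y$. By Proposition~\ref{approx}, there is just one object of $\K$, up to equivalence, lying over $E(n)_*[a]$. So we can choose equivalences $\varphi_a$ between the terms of the two towers.

Since $k\ge2$, Proposition~\ref{approx} also gives
$$
[\Tb_{a+1},\Tb_a]\cong\pi_1\Map(\Sigma^a\one,\Sigma^{a+1}\one)\cong\Zpl .
$$
The structure map of either tower is bijective on $\pi_{a+1}$. This group is $\Phi(E(n)_*[a+1])$, on which $p$ is not invertible. Thus each structure map is a generator, and the $\varphi_a$ commute with the structure maps up to units in $\Zpl$. Rescaling the $\varphi_a$ in turn, working upwards and downwards from $a=0$, we can make every square commute up to homotopy. The indexing category is free on a linear graph, so this gives an equivalence of towers.
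\end{proof}

For a tower of spectra $W$, let $w(W)$ be the tower with terms $\tau_{\le a+2}\tau_{\ge a}W_a$. We regard a single spectrum as a constant tower. By Lemma~\ref{spheres}, the formula
$$
\gamma_p(N)=w\bigl(\map_{R_m}(N,\Tb)^\wedge_p\bigr)
$$
defines the same functor from $\K$ to towers, whichever of $\C_p$ and $\D_p$ we start from.

\begin{lemma}\label{extra}
For $Z$ in $\widehat\C_p$, or in $\widehat\D_p$, there is a natural equivalence $\gamma_p(\nu_mZ)\simeq w(\Gamma Z)$.
\end{lemma}

\begin{proof}
Put $W_a=\map_R(\nu Z,T_a)$. By Lemma~\ref{nu}(c) there are natural maps of towers
$$
\Gamma Z\xleftarrow{\ \alpha\ }W_a\xrightarrow{\ \beta\ }\map_R(\nu Z,\Tb_a)\simeq\map_{R_m}(\nu_mZ,\Tb_a).
$$
It suffices to show that, after $p$-completion, both are bijective on $\pi_i$ for $a\le i\le a+2$. We use the exact sequence
$$
0\to\Ext(\Z/p^\infty,\pi_iU)\to\pi_i(U^\wedge_p)\to\Hom(\Z/p^\infty,\pi_{i-1}U)\to0,
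$$
valid for any spectrum $U$.

The fibre of $\alpha$ is $\map_R\bigl(\nu Z,\Sigma^{-1}\tau_{<a}\map(\one,P)\bigr)$. Since $\nu Z$ is connective, this has homotopy only in degrees at most $a-2$. Its completion has homotopy only in degrees at most $a-1$. Thus, for $i\ge a$, the map $\alpha$ is bijective on $\pi_i$ and $\alpha^\wedge_p$ is injective on $\pi_i$. As $\Gamma Z$ is $p$-complete, $\alpha$ factors through $\alpha^\wedge_p$, which is therefore also surjective on $\pi_i$.

The fibre of $\beta$ is $U=\map_R(\nu Z,\tau_{\ge c}T_a)$, where $c=a+m+1$. By Lemma~\ref{nu}(a), $U$ is $(c-d)$-connective, and replacing $\tau_{\ge c}T_a$ by its bottom homotopy group does not change $\pi_{c-d}U$. Lemma~\ref{nu}(b) and~\eqref{ext} now give
$$
\pi_{c-d}U\cong\Ext^d_\Lambda\bigl(\Phi(HZ),\Phi(E(n)_*[c])\bigr)\cong\Ext^d_\A(E(n)_*[c],HZ).
$$
Multiplication by $p$ is injective on $E(n)_*$. So the cokernel of $p$ on this group embeds in $\Ext^{d+1}_\A(E(n)_*/p\,[c],HZ)$, which is zero. Thus $\pi_{c-d}U$ is $p$-divisible, and $U^\wedge_p$ is $(c-d+1)$-connective. Since $c-d+1=a+k+1\ge a+3$, the map $\beta^\wedge_p$ is bijective on $\pi_i$ for $i\le a+2$.
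\end{proof}

\begin{proof}[Proof of Theorem~\ref{gluing}]
For good $p$, the functors $\nu_m$ identify both $h\C_p$ and $h\D_p$ with $h\K$. So $\widehat\C_p$ and $\widehat\D_p$ have the same essential image, which we call $\K_p$. For the other primes let $\K_p=\widehat\C_p$ and $\gamma_p=w\Gamma$, and read $\nu_m$ as the identity functor.

For a rational spectrum $V$, let $\tau_{\ge\bullet}V$ denote its Whitehead tower. Let $\G$ be the $\infty$-category of triples $(V,N,g)$, where $V$ is a rational spectrum, $N\in\prod_p\K_p$, and
$$
g:\tau_{\ge\bullet}V\to\Bigl(\prod_p\gamma_pN_p\Bigr)\otimes\Q
$$
is a map of towers. Products and rationalisation commute with truncation. So by Lemma~\ref{extra}, the target of $g$ is naturally $wG(Z)$ when $N=\nu_mZ$. A map $f:V\to G(Z)$ induces a map $\tau_{\ge\bullet}V\to wG(Z)$, and we obtain functors
$$
\Gl(\widehat\C)\longrightarrow\G\longleftarrow\Gl(\X).
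$$
We show that each is essentially surjective and $2$-connective on mapping spaces. The argument is the same for both.

We claim that, for rational spectra $V$ and $V'$, the map
\begin{equation}\label{rational}
\Map(V,V')\to\Map(\tau_{\ge\bullet}V,wV')
\end{equation}
is $3$-connective. Both sides take sums in $V$ to products, so we may assume that $V=\Sigma^aH\Q$. Then $\tau_{\ge\bullet}V$ is the free tower on $V$ placed at index $a$. The target of~\eqref{rational} is thus $\Map(V,\tau_{\le a+2}\tau_{\ge a}V')$, which is the $2$-type of $\Map(V,V')$. This proves the claim.

Essential surjectivity follows from that of each $\nu_m$, together with the surjectivity of~\eqref{rational} on $\pi_0$. The space of maps from $(V,Z,f)$ to $(V',Z',f')$ is the homotopy pullback
$$
\Map(V,V')\times_{\Map(V,G(Z'))}\prod_p\Map(Z_p,Z'_p),
$$
and there is a corresponding formula in $\G$. Our functor is the identity on the first factor. It is $2$-connective on the second, by Proposition~\ref{approx}, and $3$-connective on the base, by the claim. Hence it is $2$-connective on the pullback.

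With~\eqref{square}, this gives $h_2\Sp_E\simeq h_2\G\simeq h_2\Gl(\X)$, and we apply Lemma~\ref{triangulated}.

Suppose finally that the inequality holds at every prime. If $p$ is not good then $h(p)=0$, and $\widehat\C_p=0$. For good $p$, the category $\widehat\D_p$ comes from a dg category, and $\Gamma$ is a dg functor to chain complexes. Rational spectra may be replaced by chain complexes over $\Q$. So $\Gl(\X)$ comes from the pretriangulated dg category of triples $(V,Z,f)$ whose morphism complexes are the mapping fibres of
$$
\Hom(V,V')\oplus\prod_p\Hom(Z_p,Z'_p)\to\Hom(V,G(Z')).\qedhere
$$
\end{proof}

\section{Elliptic Cohomology and $K$-theory}
\label{examples}

Let $\Ell$ be the Landweber exact elliptic theory with
$$
\Ell_*=\Z[\tfrac16][c_4,c_6,\Delta^{-1}].
$$
Its heights are at most $2$, and $p_0=5$. Theorem~\ref{bounded} and Example~\ref{model} give the following counterpart of Bousfield's classification. It covers all the primes $p\ge5$ at once, and includes the morphisms.

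\begin{cor}
There is a triangulated equivalence
$$
h\Sp_{\Ell}\simeq h\D(\Ell_*\Ell)
$$
compatible with homology. In particular, $\Ell$-local homotopy types correspond bijectively to quasi-isomorphism classes of differential comodules, and $\Ell_*:h\Sp_{\Ell}\to\A$ has a section up to natural isomorphism.\qed
\end{cor}

In Theorem~\ref{gluing} we may take $h(p)$ to be as large as the inequality allows, which is approximately $\sqrt{2p}$.

\begin{cor}
Let $h(p)$ be the largest integer with $h(p)^2+h(p)<2p-2$. The localisation of the stable homotopy category at $\bigvee_pE(h(p))$ is an algebraic triangulated category.\qed
\end{cor}

Thus a single algebraic localisation of the stable homotopy category contains, for every $n$, the $E(n)$-local categories at all sufficiently large primes.

For integral $K$-theory every odd prime is good, and we obtain a description in which only the $2$-complete part remains topological.

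\begin{cor}
The integral $K$-local stable homotopy category is triangulated equivalent to $h\Gl(\X)$, where $\X_p=\widehat\D_p$ for every odd $p$ and $\X_2$ is the category of $K(1)$-local spectra at the prime $2$.\qed
\end{cor}

The exception at $2$ is known to be unavoidable. In an algebraic triangulated category the cone of multiplication by $2$ is annihilated by $2$ \cite{Schwede}. The $K$-localisation of the mod $2$ Moore spectrum does not have this property, since its $KO$-homology in degree $2$ is $\Z/4$. Indeed, Roitzheim~\cite{Roitzheim} has shown that the $K_{(2)}$-local stable homotopy category has only one model.

\section{Appendix: Splittings}

We compare $m$-freeness with the hypothesis used in~\cite{Franke,PP}. A \emph{splitting of order $N$} is a decomposition $\A\simeq\prod_{i\in\Z/N}\A_i$ in which the shift carries $\A_i$ to $\A_{i+1}$.

The projections of a splitting are orthogonal idempotents $e_i\in Z(\A)$, permuted cyclically by $\sigma$. For $0<j<N$ we have $e_i\bigl(e_i-\sigma^j(e_i)\bigr)=e_i$, and the $e_i$ sum to $1$. So $\A$ is $(N-1)$-free. In this case Theorem~\ref{comparison} gives the equivalence of homotopy $(N-d)$-categories of \cite[Theorem~1.1]{PP}.

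The converse fails for the integral theories considered here. Let $E$ be Landweber exact, with only finitely many primes invertible in $E_0$, and suppose that its comodules have a splitting of order $N$. The comodule $E_*$ is indecomposable, since its endomorphism ring is a subring of $\Q$. It therefore lies in a single $\A_i$. For each odd prime $p$ which is not invertible, $\alpha_1$ is a non-zero element of $\Ext^1(E_*[2p-2],E_*)$. Hence $N$ divides $2p-2$. By Dirichlet's theorem we may take $p\equiv-1\pmod N$, so $N$ divides $4$.

For $K$-theory with $2$ inverted, a splitting of order $4$ is provided by $KO[\frac12]$. As the dimension is $2$, the triangulated equivalence in that case can also be deduced from~\cite{PP}. At height $2$ the dimension is already $6$, and no splitting is long enough. By contrast, Lemma~\ref{free} shows that the comodules become $m$-free, for any given $m$, once finitely many primes have been inverted.

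\end{document}
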